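# POINTS ON SMOOTH PLANE CURVES: THE EXACT THRESHOLD, AND ALL DEGREES UP TO THE GENUS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note determines the exact range in which the theorems of Debarre and Klassen ([DK]) hold, and bounds the families of exceptional points in every degree up to the genus.

Let $C$ be a smooth plane curve of degree $d\ge4$ and genus $g$ over a number field $K$. We regard a closed point of degree $e$ as a divisor on $C$, and call it *rigid* if it does not move in a pencil. It is shown in [DK] that for $d\ge 8$ there are only finitely many rigid points of degree $e\le d-1$. Smith and Vogt ([SV]) extended this to $e<d^2/9$, and Granot ([G]) to $e<\frac12\lceil d/3\rceil(d-\lceil d/3\rceil)$. Write $d=3m+j$ with $0\le j\le2$, and set
$$e(d)=m(m+j).$$

**Theorem 1.** (i) *All but finitely many points of $C$ of degree $e<e(d)$ are of the form $\Gamma\cdot C-B$. Here $\Gamma$ is a curve over $K$ of degree $k<d/2$ with $k(d-k)\le e$, and $B$ belongs to a finite set of effective divisors. Only finitely many points of degree $<e(d)$ are rigid.*

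(ii) *For every $d\ge4$, some smooth plane curve of degree $d$ over $\mathbf Q$ has infinitely many rigid points of degree $e(d)$.*

Part (i) improves Granot's bound by about $d/6$ when $d\equiv2\pmod 3$, and agrees with it otherwise. By (ii), it is optimal for every $d$. Since $e(d)=2,3,4,6,8$ for $d=4,\dots,8$, the conditions $d\ge7$ and $d\ge8$ in the two theorems of [DK] cannot be relaxed.

Our main result goes beyond this threshold.

**Theorem 2.** (i) *For every $e\le g$, the Zariski closure of the set of rigid points of degree $e$ in the symmetric product $C^{(e)}$ has dimension at most*
$$\frac{2e(d-1)}{d(d-1)-2e}.$$

(ii) *Let $1\le h\le g$. Assume that every abelian subvariety of $J(C)$ defined over $K$ and of dimension $<h$ has rank zero. Then the points of $C$ of degree*
$$e<\frac{h}{h+d-1}\cdot\frac{d(d-1)}2$$
*lie in finitely many linear systems, each cut out by the plane curves of some degree through a fixed divisor. In particular, only finitely many of them are rigid.*

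For $e$ proportional to $d^2$, the earlier dimension bounds known to us are of order $d^2$; an example is the bound $e/2$ of Debarre and Fahlaoui ([DF]). The bound in (i) is less than $d/\varepsilon$ for all $e\le(1-\varepsilon)g$. The range in (ii) is asymptotic to $g$ when $h/d\to\infty$.

For each factorization $d-1=rw$ with $r\ge2$, we give an example in which the bound in (i) is $2w/(w+1)$ times the dimension of a family that actually occurs. In these degrees it is therefore optimal up to a factor less than $2$. We have not been able to remove this factor.

An application to Fermat curves is given in §7.

## 2. Notation

We write $H$ for the class of a line section of $C$, and $W_e(C)\subset\mathrm{Pic}^e(C)$ for the variety of effective classes of degree $e$. An *abelian variety in $W_e(C)$* is a translate, contained in $W_e(C)$, of a non-zero abelian subvariety of the Jacobian $J(C)$. Geometric arguments take place over $\mathbf C$, and cohomology has real coefficients.

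## 3. Faltings' theorem

As in [AH] and [DK], the finiteness statements rest on the following result.

**Theorem** (Faltings, [Fa]). *Let $X$ be a closed subvariety of an abelian variety over $K$. The Zariski closure of $X(K)$ is a finite union of translates, by $K$-points, of abelian subvarieties defined over $K$.*

If $C$ has a point of degree $e$, then $\mathrm{Pic}^e(C)\simeq J(C)$ over $K$, and the theorem applies to $W_e(C)$. The components of positive dimension of the closure of $W_e(C)(K)$ are then abelian varieties in $W_e(C)$, of positive rank.

The map $C^{(e)}\to W_e(C)$ is an isomorphism over the classes with $h^0=1$. Hence the dimension in theorem 2(i) is at most that of the closure of $W_e(C)(K)$.

Next, given a point $x$, choose a $K$-curve $\Gamma_0\not\supset C$ through $x$, and set $B=\Gamma_0\cdot C-x$. Since $C$ is projectively normal, every point linearly equivalent to $x$ is of the form $\Gamma\cdot C-B$, for a $K$-curve $\Gamma$ of the same degree as $\Gamma_0$. If $x$ is not rigid, it belongs to a base-point-free pencil over $K$, because it is irreducible over $K$. If moreover $e<d^2/4$, fact (4.1) below gives a curve $\Gamma_0$ of the degree required in theorem 1.

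Theorems 1(i) and 2 are thus reduced to statements about abelian varieties in $W_e(C)$, namely propositions 1 and 2 of §5.

## 4. Linear systems on smooth plane curves

We need four standard facts.

**(4.1)** *If $D$ belongs to a base-point-free pencil of degree $n<d^2/4$, there is an integer $k$ with $0<k<d/2$ and $k(d-k)\le n$ such that $|kH-D|$ is non-empty.*

We recall Lazarsfeld's argument ([L1]). Let $s_0,s_1$ span the pencil. The kernel $F$ of $\mathcal O_{\mathbf P^2}^2\to\mathcal O_C(D)$ is a rank two bundle with $c_1=-d$ and $c_2=n$. By Bogomolov's theorem there is an exact sequence
$$0\to\mathcal O(-k)\to F\to\mathcal I_\Sigma(k-d)\to0,$$
with $k<d/2$ and $\Sigma$ finite. Hence $n\ge k(d-k)$. The first map gives a non-trivial relation $P_0s_0+P_1s_1=0$ on $C$, with $P_0,P_1$ of degree $k$. If $D=\operatorname{div}(s_0)$, then $P_1$ is non-zero and vanishes on $D$.

**(4.2)** *Let $D$ be a subscheme of length $>k^2-k+1$ of the intersection of two curves of degree $k$ with no common component. Every curve of degree $k$ containing $D$ belongs to the pencil they span.*

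Let $D'$ be residual to $D$ in the intersection. The Cayley–Bacharach theorem ([EGH], theorem CB7) gives $h^0(\mathcal I_D(k))=2+h^1(\mathcal I_{D'}(k-3))$. The last term vanishes because $D'$ has length $\le k-2$.

Now let $\pi:C\to\mathbf P^1$ be the projection from a general point of the plane.

**(4.3)** *Let $L\in W_e(C)$, and write $\pi_*L=\bigoplus_{i=1}^d\mathcal O(-a_i)$ with $a_1\le\dots\le a_d$. Then $a_i\le i-1$ and $\sum a_i=\binom d2-e$.*

Indeed, $\pi_*L$ contains $\pi_*\mathcal O_C=\bigoplus_{i=1}^{d}\mathcal O(1-i)$ with colength $e$.

**(4.4)** *The Galois closure $Y\to\mathbf P^1$ of $\pi$ has group $S_d$. Let $N=d!$, and let $x_1,\dots,x_d:Y\to C$ be the projections. For each pair $\{i,i'\}$ there are $N$ points $y$ with $x_i(y)=x_{i'}(y)$, and no point occurs for two different pairs.*

The map $\pi$ has $d(d-1)$ branch points, all simple. Its monodromy group is transitive and generated by transpositions, so it is $S_d$. Above each branch point lie $N/2$ points of $Y$, and at each of them exactly one pair of projections agree. By symmetry, these $\binom d2N$ points are equally distributed among the pairs.

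## 5. Proof of the theorems

**Proposition 1.** *If $W_e(C)$ contains an abelian variety, then $e\ge e(d)$.*

**Proof.** Take $e$ minimal such that $W_e(C)$ contains an abelian variety $A$, and suppose $e<e(d)$. By minimality, a general $a\in A$ contains a unique effective divisor $D_a$, and $D_a$ avoids any given finite subset of $C$.

We begin with the descent of [SV]. For general $a,b\in A$ and a general translation $t$ of $A$, the divisors $D_a+D_b$ and $D_{a+t}+D_{b-t}$ are disjoint and linearly equivalent. Their degree satisfies
$$2e<(m+j)(d-m-j)\le d^2/4.$$
By (4.1) and semicontinuity, there is a positive $k<d/2$, with $k(d-k)\le2e$, such that $kH-a-b$ is effective for all $a,b\in A$. The displayed inequality gives $k<m+j$. Minimality gives $kd-2e\ge e$, so $kd\ge\frac32k(d-k)$, that is, $3k\ge d$. The only possibility is $j=2$ and $k=m+1$. Thus
$$d=3k-1,\qquad k^2-\tfrac k2\le e\le k^2-2,$$
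and in particular $k\ge4$.

*We claim that, for general $a$, the curves of degree $k$ containing $D_a$ have no common component.* Let $B_a$ be the base divisor of $|kH-D_a|$, and let $\beta$ be its degree. A general $D_b$ is disjoint from $B_a$ and lies in a member of $|kH-D_a|$. Hence $kH-a-B_a-b$ is effective for all $b\in A$. By minimality,
$$\beta\le kd-3e\le k/2.$$
The rational map $a\mapsto[B_a]$ extends to a morphism $A\to W_\beta(C)$, whose image is a point or an abelian variety. Since $\beta<e$, it is a point $B$.

If there were a common component of degree $s>0$, its intersection with $C$ would be contained in $D_a+B_a$. Then $A+B-sH$ would lie in $W_{e+\beta-sd}(C)$. This contradicts minimality, since $\beta<d$, and the claim follows.

By (4.2), the curves of degree $k$ containing $D_a$ form a pencil, which is a line $\ell_a$ in $|\mathcal O_{\mathbf P^2}(k)|$. Any two of these lines meet, because $kH-a-b$ is effective. (Incidence arguments of this kind are used in [AH] and [KV].) A given curve of degree $k$ contains only finitely many $D_a$. So a general $\ell_a$ meets two fixed distinct lines of the family at different points, and lies in the plane they span.

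This plane is a net $\langle U,V,W\rangle$ without fixed component. It defines a morphism $f$ from $C$ onto a plane curve $E$ of degree $\ge2$, and
$$\deg f\cdot\deg E\le kd<4e.$$
A general $D_a$ avoids the base points of the net, so it is contained in a general fibre of $f$. Therefore $e\le\deg f<2e$ and $\deg E\le3$. If $E$ were rational, the general fibres would have a common class $M$, and $M-A$ would lie in $W_{\deg f-e}(C)$, contradicting minimality. So $E$ is a smooth cubic; let $\Psi$ be its equation.

The form $\Psi(U,V,W)$ is non-zero, because the plane does not dominate $E$. It has degree $3k=d+1$ and vanishes on $C$, so its divisor is $C+\Lambda$ for some line $\Lambda$. The net defines a rational map from $\Lambda$ to $E$, which must be constant. The restrictions of $U,V,W$ to $\Lambda$ are therefore proportional, and have a common zero. At that point $\Psi(U,V,W)$ has multiplicity at least $3$. But $C+\Lambda$ has multiplicity at most $2$ everywhere, since $C$ is smooth. This is a contradiction. ∎

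For theorem 2 we use a higher-dimensional form of Castelnuovo's inequality for correspondences.

**Lemma.** *Let $A$ be an abelian variety of dimension $h\ge1$ with an ample class $\theta$. Let $Y$ be a smooth projective curve, and $\eta$ the class of a point of $Y$. Suppose that an effective divisor on $A\times Y$ has class $\lambda+\gamma+n\eta$, where $\lambda\in H^2(A)$, $\gamma\in H^1(A)\otimes H^1(Y)$ and $\gamma^2=-2c\,\theta\eta$ with $c>0$. Then*
$$n\,(\lambda\cdot\theta^{h-1})\ge hc\,(\theta^h).$$

**Proof.** A prime divisor on $A\times Y$ either is a fibre $A\times\{y\}$, or can be moved off any given point by a translation of $A$. In both cases it is nef. So our divisor is nef, and so is $\lambda$. Replacing $\lambda$ by $\lambda+\varepsilon\theta$ preserves nefness, and we may let $\varepsilon\to0$ at the end; we therefore assume $\lambda$ ample. Then
$$0\le(\lambda+\gamma+n\eta)^{h+1}=(h+1)\big(n\,(\lambda^h)-hc\,(\lambda^{h-1}\cdot\theta)\big).$$
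We conclude by the Hodge inequality $(\lambda^{h-1}\cdot\theta)(\lambda\cdot\theta^{h-1})\ge(\lambda^h)(\theta^h)$ ([L2], §1.6). ∎

**Proposition 2.** *If $W_e(C)$ contains an abelian variety $A$ of dimension $h$, then*
$$h\left(\binom d2-e\right)\le(d-1)\,e.$$

For $h=1$ this has the form of Vojta's genus bound ([V]). The proof attaches a divisor class on $A$ to each jump in the splitting type of $\pi_*L$. These classes add up to at most the theta class, while the lemma bounds each of them from below.

**Proof.** Let $\theta$ be the restriction to $A$ of the class of the theta divisor. Let $\mathcal P$ be a Poincaré bundle on $A\times C$, trivial on one fibre $A\times\{x\}$. We write $p$ for projections onto $A$. By [ACGH], VIII.2,
$$c_1(\mathcal P)=e\eta_C+\gamma,\qquad\gamma^2=-2\theta\eta_C,\qquad c_1\big(Rp_*(\mathcal P\otimes M)\big)=-\theta.$$
Here $\eta_C$ is the class of a point, $\gamma\in H^1(A)\otimes H^1(C)$, and $M$ is any line bundle on $C$.

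Let $\mathcal E=(1\times\pi)_*\mathcal P$, a vector bundle of rank $d$ on $A\times\mathbf P^1$. Let $a_1\le\dots\le a_d$ be the integers of (4.3) for a general $L\in A$. Call $\rho$ a *jump* if $a_\rho<a_{\rho+1}$.

The Harder–Narasimhan filtration of $\mathcal E$ on the generic fibre of $p$ extends to a filtration by saturated subsheaves $\mathcal E_\rho$ of rank $\rho$, where $\rho$ runs through $0$, $d$ and the jumps. Write
$$c_1(\mathcal E_\rho)=-\lambda_\rho-(a_1+\dots+a_\rho)\,\eta_{\mathbf P^1},\qquad\lambda_\rho\in H^2(A).$$
We have $\lambda_0=0$. We also have $\lambda_d=0$, because $\mathcal E$ restricts on a general $A\times\{t\}$ to a sum of numerically trivial line bundles.

*Upper bound.* Let $\mathcal G=\mathcal E_\rho/\mathcal E_{\rho'}$ be a successive quotient. It is torsion-free, and is a sum of copies of $\mathcal O(-a_\rho)$ on the generic fibre. Hence $p_*\mathcal G(a_\rho-1)=0$, and $R^1p_*\mathcal G(a_\rho-1)$ is a torsion sheaf. Its first Chern class $\delta_\rho$ is effective or zero.

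The exact sequences
$$0\to\mathcal G(i-1)\to\mathcal G(i)\to\mathcal G|_{A\times\{t\}}\to0$$
show that each twist adds $\lambda_{\rho'}-\lambda_\rho$ to $c_1(Rp_*\mathcal G(i))$. Therefore
$$c_1\big(Rp_*\mathcal G(-1)\big)=-\delta_\rho-a_\rho(\lambda_{\rho'}-\lambda_\rho).$$
The sum of these classes over all successive quotients is $-\theta$. Summing by parts, we find that $\theta-\sum(a_{\rho+1}-a_\rho)\lambda_\rho$ is effective or zero. Hence
$$\sum_{\rho\text{ a jump}}(a_{\rho+1}-a_\rho)\,(\lambda_\rho\cdot\theta^{h-1})\le(\theta^h).\tag{5.1}$$

*Lower bound.* Fix a jump $\rho$, and let $Y$, $N$ and $x_i$ be as in (4.4). Let $\mathcal P_i$ and $\gamma_i$ be the pull-backs of $\mathcal P$ and $\gamma$ by $1\times x_i$. On $A\times Y$, evaluation maps the pull-back of $\mathcal E$ to $\bigoplus_{i=1}^d\mathcal P_i$, and this map is generically an isomorphism.

Compose its $\rho$-th exterior power with the pull-back of $\det\mathcal E_\rho\to\bigwedge^\rho\mathcal E$. For each subset $I\subset\{1,\dots,d\}$ with $\rho$ elements, we obtain a section $s_I$ of
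$$(\det\mathcal E_\rho)^{-1}\otimes\bigotimes_{i\in I}\mathcal P_i$$
on $A\times Y$. At least one of these sections is non-zero. The group $S_d$ permutes them transitively up to sign, so all are non-zero.

Take $I=\{1,\dots,\rho\}$. If $x_i(y)=x_{i'}(y)$ with $i<i'\le\rho$, two of the evaluation maps coincide along $A\times\{y\}$, so $s_I$ vanishes there. By (4.4) there are $\binom\rho2N$ such points $y$. Subtracting these fibres from the divisor of $s_I$ leaves an effective divisor of class
$$\lambda_\rho+(\gamma_1+\dots+\gamma_\rho)+N\Big(\frac{\rho e}d+a_1+\dots+a_\rho-\binom\rho2\Big)\eta,$$
where $\eta$ is the class of a point of $Y$. By (4.3), $a_1+\dots+a_\rho\le\binom\rho2$. After adding fibres, we may assume that the coefficient of $\eta$ is $n=N\rho e/d$.

We now compute the square of the middle term. Since $x_i$ has degree $N/d$, we have $\gamma_i^2=-2(N/d)\theta\eta$. The sum $\gamma_1+\dots+\gamma_d$ is $S_d$-invariant, hence zero, because $H^1(\mathbf P^1)=0$. The products $\gamma_i\gamma_{i'}$ with $i\ne i'$ lie in $H^2(A)\otimes H^2(Y)$, on which $S_d$ acts trivially. So they are all equal, and their value is $-\gamma_1^2/(d-1)$. It follows that
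$$(\gamma_1+\dots+\gamma_\rho)^2=-2c\,\theta\eta,\qquad c=\frac{N\rho(d-\rho)}{d(d-1)}.$$
The lemma gives
$$(\lambda_\rho\cdot\theta^{h-1})\ge\frac{h(d-\rho)}{(d-1)e}\,(\theta^h).\tag{5.2}$$

By (5.1) and (5.2),
$$\frac{(d-1)e}h\ \ge\ \sum_{\rho=1}^{d-1}(a_{\rho+1}-a_\rho)(d-\rho)=\sum_{i=1}^d(a_i-a_1).$$
By (4.3) we have $a_1\le0$, so the last sum is at least $\binom d2-e$. ∎

Solving this inequality for $h$ gives theorem 2(i). Solving it for $e$ gives $e\ge\frac h{h+d-1}\binom d2$. The right side increases with $h$, and theorem 2(ii) follows.

## 6. Examples

**Proof of theorem 1(ii).** Let $E$ be an elliptic curve $t^2=G(s,1)$ of positive rank over $\mathbf Q$, where $G(x,u)=x^3+\alpha xu^2+\beta u^3$. We first construct a smooth plane curve $C$ of degree $d$ and a morphism $f:C\to E$ of degree $e(d)$, both over $\mathbf Q$.

• Suppose $d\ne5$, so that $j\le m$. Choose general forms $X,Y,Z,Q$ over $\mathbf Q$, of degrees $m$, $m+j$, $m-j$, $j$. Let $C$ be the curve
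$$ZY^2=Q\,G(X,QZ).$$
The hypersurface $zy^2=qG(x,qz)$ in $\mathbf A^4$ is singular only along $x=y=qz=0$, which has codimension $3$ in $\mathbf A^4$. Evaluation of the four forms at a non-zero vector is a surjective linear map onto $\mathbf A^4$. Hence general forms avoid this singular locus, and $C$ is smooth by generic smoothness.

Define $f$ by $s=X/(QZ)$ and $t=Y/(Q^2Z)$. For a general point $(s,t)$ of $E$, the scheme
$$X=sQZ,\qquad Y=tQ^2Z$$
lies on $C$ and avoids the curve $QZ=0$. It is therefore the fibre of $f$, and has length $m(m+j)$.

• Suppose $d=5$. Embed $E$ in $\mathbf P^4$ as an elliptic normal quintic. Its secant variety is a quintic hypersurface, singular exactly along $E$ ([H], chapter VIII). Let $C$ be a general plane section over $\mathbf Q$. Each point of $C$ lies on a unique secant or tangent line $\overline{uv}$, and we send it to $u+v\in E$. The lines with a given sum sweep out a cubic scroll, so this map has degree $3=e(5)$.

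In both cases, the divisors $f^*P$ with $P\in E(\mathbf Q)$ represent infinitely many classes. By proposition 1 and Faltings' theorem, $W_{e'}(C)(\mathbf Q)$ is finite for $e'<e(d)$. Hence only finitely many of these classes contain a sum of two non-zero effective $\mathbf Q$-rational divisors. Only finitely many have $h^0\ge2$, since otherwise subtracting a point would give an elliptic curve in $W_{e(d)-1}(C)$. The remaining divisors are rigid points of degree $e(d)$. ∎

**Large families.** Let $d-1=rw$ with $r\ge2$. Let $G(X,Y)$ be a binary form of degree $d$ such that $XG$ has no repeated factor. The curve
$$C:\quad XZ^{d-1}=G(X,Y)$$
is smooth. The functions $t=Y/X$ and $u=(Z/X)^w$ define a cyclic cover $f$ of degree $w$ onto the smooth model $C'$ of $u^r=G(1,t)$, which has genus $h=(r-1)(d-1)/2$. Thus $f^*\mathrm{Pic}^h(C')$ is an abelian variety of dimension $h$ in $W_e(C)$, with $e=wh$.

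Its general member has $h^0=1$, because $f_*\mathcal O_C$ is the sum of $\mathcal O_{C'}$ and line bundles of negative degree. The corresponding divisor is isomorphic to a fibre of
$$C\times C'^{(h-1)}\to\mathrm{Pic}^h(C'),\qquad(x,\Delta)\mapsto f(x)+\Delta.$$
This map is generically finite, and is surjective on fundamental groups since $h\ge2$.

Choose $K$ so that the $K$-points of $\mathrm{Pic}^h(C')$ are dense. By [CDJLZ], a cover of an abelian variety with dense $K$-points, having no non-trivial étale subcover, has integral fibres over a dense set of $K$-points. We apply this to the Stein factorization of the map above. The closure of the set of rigid points of degree $e$ on $C$ then has dimension at least $h$.

Since $d(d-1)-2e=(d-1)(w+1)$, the bound of theorem 2(i) equals $\frac{2w}{w+1}h$, as announced.

For $r=w=2$ we obtain a smooth quintic whose $W_4$ contains an abelian surface. So $d=5$ has to be excluded from proposition 1(i) of the arXiv version of [DK].

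## 7. Fermat curves

Let $F_d$ be the curve $X^d+Y^d=Z^d$. If $3$ divides $d$, the map $F_d\to F_3$ has degree $d^2/9=e(d)$. The threshold of theorem 1 is then attained over any number field over which $F_3$ has positive rank.

Now let $p\ge5$ be a prime with $p\equiv2\pmod3$. By [KR], theorem 2, all absolutely simple factors of $J(F_p)$ have dimension $(p-1)/2$. In [DK] this was combined with the bound of [DF] to treat degrees $\le p-2$. Theorem 2(ii) with $h=(p-1)/2$ gives the following.

**Corollary.** *Over any number field, the points of $F_p$ of degree $<p(p-1)/6$ lie in finitely many linear systems. All but finitely many of them are the moving part of the intersection of $F_p$ with a member of a pencil of curves of degree $<p/2$.*

The last assertion follows from (4.1), since $p(p-1)/6<p^2/4$.
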